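\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UU}{\widetilde{\mathcal{U}}}
\newcommand{\VV}{\widetilde{V}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\coop}{^{\mathrm{coop}}}
\newcommand{\lex}{^{\mathrm{lex}}}
\newcommand{\bu}{_{\bullet}}
\newcommand{\pos}[2]{\langle #1\mid #2\rangle}
\newcommand{\ngt}[2]{\langle #1\parallel #2\rangle}
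\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Natural models of adjoint type theory\\ in higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Shulman's \emph{multimodal adjoint type theory} can be interpreted in every finite diagram of toposes and geometric morphisms. He asked whether its intensional version can be interpreted in every diagram of $\infty$-toposes. It is shown that the answer is no: a diagram of four $\infty$-toposes, indexed by a finite, locally posetal 2-category, admits no interpretation. We then determine exactly which 2-categories have the property that all diagrams of that shape admit one. The condition is that certain spaces built from the 2-cells are homotopy discrete. It holds for all ordinary categories, finite or not, and when it holds the models can be given strict, cumulative, univalent universes. Both directions rest on the description of a type theory as a representable map of presheaves.
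\end{abstract}

\noindent Homotopy type theory can be interpreted in any $\infty$-topos \cite{ShUniv}. To reason about several toposes at once, one adds modal operators for the functors between them. Multimodal type theory \cite{MTT} does this uniformly in a 2-category of modes. Shulman's multimodal adjoint type theory, or MATT \cite{MATT}, adapts it to geometric morphisms. One starts from the 2-category $\LL$ that indexes the inverse image functors and freely adjoins right adjoints. The inverse images then become \emph{positive} modalities, with an induction principle, and the direct images become \emph{negative} modalities, with an $\eta$-rule.

Shulman proves that this theory can be interpreted in every finite diagram of ordinary toposes, and asks \cite[\S7(ii)]{MATT}: ``Can intensional MATT be interpreted in any diagram of $(\infty,1)$-topoi?'' A single mode is by now well understood \cite{ShUniv,Maruyama,Petrowitsch}, and Uemura \cite{Uemura} has encoded diagrams of certain special shapes in plain homotopy type theory. These results do not decide the question.

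Here we answer it, using Awodey's natural models \cite{Awodey}. In that approach a type theory is a single representable map of presheaves, and each type former is specified once, in a generic case. The modalities then act on presheaves of \emph{sets}, and do so strictly. The first section recalls this and defines interpretations. The second shows that the strict action forces certain presheaves of spaces to be discrete. This gives a counterexample, and a necessary condition on $\LL$ that we call \emph{tameness}. The third section shows that tameness is sufficient, by building a natural model from representable maps over pro-objects. It concludes with the main result, Theorem~\ref{thm:main}.

We assume that every set lies in a Grothendieck universe. As in \cite{HTT}, the words ``small'' and ``$\infty$-topos'' refer to a fixed universe, so an $\infty$-topos is itself a set. We write $\Sp$ for spaces, $\Ps(D)$ for presheaves of spaces on $D$, and $\y$ for the Yoneda embedding. A presheaf is \emph{discrete} if its values are equivalent to sets.

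\section{Modal natural models}

Let $\LL$ be a small strict 2-category. Let $\M=\LL[\LL^\dagger]$ be obtained by freely adjoining a right adjoint $g^\dagger$ to each 1-cell $g$. Thus a strict 2-functor on $\LL$, together with a choice of right adjoints, extends to $\M$. The letters $f,g,h,k,v$ denote 1-cells of $\LL$. A 1-cell $\mu$ of $\M$ is \emph{tangible} if it is isomorphic to some $fg^\dagger$. This is the mode theory used for diagrams of toposes in \cite[\S2]{MATT}; there the tangible 1-cells are also the sharp ones, and those of $\LL$ are the transparent and sinister ones.

A \emph{context structure} is a strict 2-functor $\M\coop\to\Cat$ whose values $\C_m$ have terminal objects. A 1-cell $\mu:n\to m$ acts by a \emph{lock} $\Gamma\mapsto\Gamma/\mu$ from $\C_m$ to $\C_n$. For a presheaf of sets $F$ on $\C_n$, put
\[
(\mu\bu F)(\Gamma)=F(\Gamma/\mu).
\]
This makes the presheaf categories $\widehat{\C}_m$ into a strict covariant 2-functor on $\M$. Each $\mu\bu$ preserves limits, and $g\bu\dashv g^\dagger\bu$.

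Recall that a map of presheaves is \emph{representable} if its pullback to any representable presheaf has representable domain. We write $P_r$ for the polynomial functor of a map $r$. A \emph{left-lifting structure} for a map $i$ over $Z$ against a map $p$ is a choice of fillers for all squares from $X\times_Zi$ to $p$, natural in $X\to Z$ \cite[\S2.4]{Awodey}. The following notion is that of \cite{MATT}, which builds on \cite{Awodey,MTT}.

\begin{definition}\label{def:model}
A \emph{model of intensional MATT} is a context structure with maps $p_m:\UU_m\to\U_m$ in $\widehat{\C}_m$, such that $\mu\bu p_n$ is representable for each tangible $\mu:n\to m$, together with the following.
\begin{enumerate}
\item Unit, sum and intensional identity types for each $p_m$, as in \cite{Awodey}.
\item \emph{Products}: for tangible $\mu$, a pullback square from $P_{\mu\bu p_n}(p_m)$ to $p_m$.
\item \emph{Positive modalities}: for tangible $\mu$, a commutative square
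\[
\xymatrix{
\mu\bu\UU_n \ar[r]\ar[d]_{\mu\bu p_n} & \UU_m\ar[d]^{p_m}\\
\mu\bu\U_n \ar[r]_-{\pos{\mu}{-}} & \U_m .}
\]
Let $\mathsf{mod}$ be the induced map from $\mu\bu\UU_n$ to the pullback. For each $f:m\to l$ in $\LL$, the map $f\bu(\mathsf{mod})$ over $f\bu\mu\bu\U_n$ is to have a left-lifting structure against $p_l$.
\item \emph{Negative modalities}: for $g:n\to m$ in $\LL$, a pullback square from $g^\dagger\bu p_m$ to $p_n$. Its lower map is written $\ngt{g}{-}$.
\end{enumerate}
\end{definition}

A closed type is a point $A:1\to\U_m$. Let $[A]$ be the fiber of $p_m$ over it. The presheaf $f\bu[A]$ is represented by the context with one variable of type $A$, annotated by $f$. The rules supply maps
\begin{equation}\label{eq:closed}
\mathsf{mod}:f\bu[A]\to[\pos fA],\qquad
[\ngt gA]\cong g^\dagger\bu[A],\qquad
\epsilon: g\bu[\ngt gA]\to[A].
\end{equation}
Let $T_m\subseteq\widehat{\C}_m$ be the full subcategory on all the objects $f\bu[A]$. These categories form a strict 2-functor $T:\LL\to\Cat$.

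\subsection{Interpretations}

By a \emph{diagram} we mean an $(\infty,2)$-functor $\E$ from $\LL$ to $\infty$-categories. It can be represented by quasicategories $\E_m$ with strictly associative and unital actions $N\LL(n,m)\times\E_n\to\E_m$ \cite[\S A.3.4]{HTT}. A morphism of diagrams is then a zigzag of equivariant maps whose backward arrows are objectwise equivalences. In a \emph{diagram of $\infty$-toposes}, each $\E_m$ is an $\infty$-topos, and each $\E_f$ is left exact and has a right adjoint $\E_f^\dagger$.

\begin{definition}\label{def:interp}
An \emph{interpretation} of intensional MATT in $\E$ is a model together with a morphism of diagrams $\gamma:T\to\E$ such that:
\begin{itemize}
\item[(I1)] on the full subcategory of closed types $[A]$, each $\gamma_m$ is the localization at the homotopy equivalences;
\item[(I2)] $\gamma$ inverts the maps $\mathsf{mod}$ of \eqref{eq:closed};
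\item[(I3)] the transpose $\gamma[\ngt gA]\to\E_g^\dagger\gamma[A]$ of $\gamma(\epsilon)$ is an equivalence.
\end{itemize}
\end{definition}

Thus the types are the objects, the positive modalities are the inverse images, and the negative modalities are the direct images. The counterexample below will use much less than this.

\section{The obstruction}

\subsection{A counterexample}

Let $I$ be the poset $\{1,2,3,4\}$ in which both $1$ and $2$ lie below both $3$ and $4$. Its nerve $|I|$ is a circle. Let $\LL_0$ be the locally posetal 2-category generated by 1-cells
\[
\xymatrix@C=4em{
& a\ar[dl]_{k}\ar[d]^{v_i}\ar[dr]^{h} &\\
z & b\ar[l]^{f}\ar[r]_{g} & c}
\qquad (i\in I)
\]
and inequalities
\[
v_i\le v_j\quad(i\le j),\qquad k\le fv_i,\qquad gv_i\le h.
\]
So $\LL_0(a,b)=I$. The poset $\LL_0(a,z)$ is $I$ with a least element added, and $\LL_0(a,c)$ is $I$ with a greatest element added.

Let $Q$ be $I$ with a new least element $0$. In $\Ps(Q)$ put
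\[
H=\colim_{i\in I}\y(i).
\]
Then $H(j)$ is the nerve of $\{i\in I\mid j\le i\}$. Hence $H(j)$ is contractible for $j\in I$, while $H(0)=|I|$.

Define a diagram of $\infty$-toposes $\E^0$ as follows. Put $\E^0_b=\E^0_c=\Ps(Q)$ and $\E^0_z=\Sp$. Let $g$ act as the identity, and $f$ as evaluation at $0$. Let $\E^0_a$ be the free $\infty$-topos on one object $x$, so that evaluation at $x$ identifies the inverse image functors $\E^0_a\to\mathcal X$ with the $\infty$-category $\mathcal X$. Let $v_i,h,k$ be the functors sending $x$ to $\y(i)$, $H$, and the point, respectively.

The action of the 2-cells amounts to a diagram $I\to\Ps(Q)$, a cocone from it to $H$, and a cone from the point to its value at $0$. We take the Yoneda embedding, the colimit cocone, and the essentially unique cone. There are no further composites in $\LL_0$, so this defines $\E^0$.

\begin{proposition}\label{prop:counter}
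Take any model over $\LL_0[\LL_0^\dagger]$ and any closed type $A$ at mode $a$, and put $B=\ngt g{\pos hA}$. There are no functors $\gamma_b:T_b\to\Ps(Q)$ and $\gamma_z:T_z\to\Sp$ with $\gamma_zf\bu\simeq\ev_0\gamma_b$ and
\[
\gamma_b\big((v_i)\bu[A]\big)\simeq\y(i),\qquad
\gamma_b[B]\simeq H,\qquad
\gamma_z\big(k\bu[A]\big)\simeq1 .
\]
In particular, intensional MATT has no interpretation in $\E^0$.
\end{proposition}

\begin{proof}
Suppose that an $I$-shaped diagram in an $\infty$-category has a cone from $X$ and a cocone to $Y$. Composing the two gives a map
\[
|I|\longrightarrow\Map(X,Y),
\]
and this construction commutes with functors. In an ordinary category the map is constant, since $|I|$ is connected.

Consider the diagram $F(i)=(v_i)\bu[A]$ in $T_b$. The transposes of the maps
\[
g\bu(v_i)\bu[A]\to h\bu[A]\to[\pos hA]
\]
form a cocone from $F$ to $[B]$. The 2-cells $k\le fv_i$ form a cone from $k\bu[A]$ to $f\bu F$. As $T_z$ is an ordinary category, the resulting map
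\begin{equation}\label{eq:loop}
|I|\longrightarrow\Map\big(\gamma_zk\bu[A],\,\gamma_zf\bu[B]\big)\simeq H(0)
\end{equation}
is nullhomotopic.

On the other hand, the representables in $\Ps(Q)$ form a poset, so $\gamma_bF$ is equivalent to $\y|_I$. The space of cocones from $\y|_I$ to $H$ is a limit of the spaces $H(i)$ for $i\in I$, and so is contractible. Thus $\gamma_b$ takes our cocone to the colimit cocone. Evaluating at $0$ gives the colimit cocone of the constant diagram on the point. It follows that \eqref{eq:loop} is an equivalence of circles, a contradiction.

An interpretation would provide such functors, for any $A$ with $\gamma[A]\simeq x$.
\end{proof}

Note that the proposition asks nothing of the 2-cells, and requires no coherence among the identifications. It uses one negative modality, and no products, sums, identity types or universes.

\subsection{Tame 2-categories}

The circle in this example comes from the shape $\LL_0$. In general, fix an object $a$ of $\LL$. Postcomposition with $f:n\to m$ induces an adjunction
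\[
f_!:\Ps(\LL(a,n))\rightleftarrows\Ps(\LL(a,m)):f^* ,
\]
where $f^*$ is restriction and $f_!$ is left Kan extension of presheaves of spaces.

\begin{definition}\label{def:tame}
The 2-category $\LL$ is \emph{tame} if, for each $a$, every presheaf obtained from a representable one by finitely many operations $f_!$ and $g^*$ is discrete.
\end{definition}

The first nontrivial case is $(f_!g^*\y h)(k)$. It is the nerve of the category of triples
\begin{equation}\label{eq:triples}
(v,\quad k\Rightarrow fv,\quad gv\Rightarrow h),
\end{equation}
whose arrows are the compatible 2-cells $v\Rightarrow v'$. Each triple determines a 2-cell $k\Rightarrow fg^\dagger h$ of $\M$, which depends only on its connected component. For $\LL_0$ the category of triples is $I$.

\begin{proposition}\label{prop:examples}
If every connected component of every comma category $k\downarrow(f\circ-)$ is cofiltered, then $\LL$ is tame. If all 2-cells of $\LL$ are invertible, then $\LL$ is tame just in case every functor $f\circ-$ is faithful.
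\end{proposition}

\begin{proof}
The space $(f_!F)(k)$ is the colimit of $F$ over the opposite of the comma category. Coproducts and filtered colimits preserve discreteness, and so does restriction. This proves the first claim.

Now let all 2-cells be invertible. If $f\circ-$ is faithful, its comma categories are groupoids with trivial automorphism groups, and the first claim applies. Otherwise $f\circ-$ kills a nontrivial automorphism of some $v$. Take $g=f$ and $k=h=fv$. The triples \eqref{eq:triples} then form a groupoid in which $(v,1,1)$ has a nontrivial automorphism.
\end{proof}

\subsection{The generic diagram}

For a small category $D$, let $i:D\to D\lex$ be its free completion under finite $\infty$-categorical limits. Thus $(D\lex)\op$ is the closure of the corepresentable functors $D\to\Sp$ under finite colimits. The free $\infty$-topos on $D$ is $\Ps(D\lex)$, by \cite[6.1.5.2]{HTT}. For $a\in\LL$, we therefore have a diagram of $\infty$-toposes
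\[
\E^a_m=\Ps\big(\LL(a,m)\lex\big).
\]

\begin{lemma}\label{lem:generic}
The functors $i_!$ exhibit $m\mapsto\Ps(\LL(a,m))$, with the functors $f_!$, as a full subdiagram of $\E^a$. It is closed under the right adjoints, which restrict to the functors $g^*$.
\end{lemma}

\begin{proof}
The functor $i_!$ is fully faithful because $i$ is, and it is natural in $D$. For any $F\in\Ps(D)$, the presheaf $i_!F$ sends finite limits in $D\lex$ to colimits. Indeed, this holds for representable $F$ by the description of $D\lex$, and the property is closed under colimits. Since $g\lex$ preserves finite limits, both sides of the canonical map
\[
i_!g^*F\to(g\lex)^*i_!F
\]
have this property. The map is an equivalence on $D$, hence on all of $D\lex$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If intensional MATT has an interpretation in $\E^a$ for every $a$, then $\LL$ is tame.
\end{proposition}

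\begin{proof}
Fix $a$ and an interpretation in $\E^a$. By (I1) there is a closed type $A$ with $\gamma[A]\simeq\y(1_a)$. Then $\gamma(v\bu[A])\simeq\y(v)$, naturally in $v\in\LL(a,m)$. For $Y\in T_m$, define a presheaf of sets on $\LL(a,m)$ by
\[
S(Y)(v)=\Hom(v\bu[A],Y).
\]
If $\gamma Y$ lies in $\Ps(\LL(a,m))$, then applying $\gamma$ and the Yoneda lemma gives a map $\theta_Y:S(Y)\to\gamma Y$, natural in $Y$. Since $\gamma$ is a morphism of diagrams, the square
\begin{equation}\label{eq:theta}
\vcenter{\xymatrix{
S(Y)\ar[r]\ar[d]_{\theta_Y} & f^*S(f\bu Y)\ar[d]^{f^*\theta_{f\bu Y}}\\
\gamma Y\ar[r]_-{\text{unit}} & f^*f_!\gamma Y}}
\end{equation}
commutes, where the upper map is application of $f\bu$.

Call $Y$ \emph{split} if $\gamma Y$ lies in $\Ps(\LL(a,m))$ and $\theta_Y$ has a section. In that case $\gamma Y$ is a retract of a presheaf of sets, so it is discrete. The object $[A]$ is split, a section being given by its identity map. Now suppose that $[B]$ is split.

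Transposing \eqref{eq:theta} shows that $f_!\theta_{[B]}$ factors through $\theta_{f\bu[B]}$. The former has a section, so the latter does too. By (I2), it follows that $[\pos fB]$ is split, with image $f_!\gamma[B]$ under $\gamma$.

Next let $Y=[\ngt gB]$. By (I3) and Lemma~\ref{lem:generic}, $\gamma Y$ lies in the subdiagram. Paste the square \eqref{eq:theta} for $g$ with the naturality square for $\epsilon$. The upper composite $S(Y)\to g^*S([B])$ is a bijection, because $g\bu\dashv g^\dagger\bu$. The lower composite $\gamma Y\to g^*\gamma[B]$ is an equivalence by (I3). Thus $\theta_Y\simeq g^*\theta_{[B]}$, and $Y$ is split, with image $g^*\gamma[B]$.

By induction, every presheaf in Definition~\ref{def:tame} is the image of a split object, and is therefore discrete.
\end{proof}

\section{Constructing a model}

For the converse we need less than a diagram of $\infty$-toposes. Call a diagram $\E$ \emph{closed} if each $\E_m$ is finitely complete and locally cartesian closed, and each $\E_f$ is left exact and has a right adjoint. Throughout this section $\E$ is closed, and presheaves take values in a sufficiently large universe.

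Recall that a map is \emph{univalent} if, for each object $X$, pulling it back embeds the space of maps from $X$ to its base into the space of objects over $X$. Equivalently, the canonical map from its base to its object of fiberwise equivalences is invertible \cite{GK}. The second form shows that univalence is preserved by functors that preserve finite limits and dependent products.

\begin{definition}
A \emph{hierarchy} on $\E$ consists of univalent maps $\tilde u_i\to u_i$ in each $\E_m$, for $i<\omega$, whose classes of pullbacks $\D_i$ satisfy the following.
\begin{enumerate}
\item $\D_i$ contains the identities and is closed under composition, relative diagonals, and dependent products along its members.
\item $\D_i\subseteq\D_{i+1}$, and $u_i\to1$ lies in $\D_{i+1}$.
\item Each $\E_f$ and each $\E_f^\dagger$ preserves $\D_i$.
\end{enumerate}
\end{definition}

We write $\D_\omega$ for the class of all maps, and let $i$ range over $0,1,\dots,\omega$. If no hierarchy is given, the finite levels are simply omitted in what follows.

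\subsection{Representable maps over pro-objects}

Locks should be left adjoint to the modalities. The functors $\E_f$ need not have left adjoints, but they acquire them on pro-objects. We drop the mode from the notation when it is fixed. For an inaccessible $\lambda$ larger than $\E$, let $\Pro(\E)$ be the opposite of the $\infty$-category of left exact functors from $\E$ to $\lambda$-small spaces. It contains $\E$ as a full subcategory closed under finite limits. Each object $Z$ is a cofiltered limit of objects $z_t$ of $\E$, and
\begin{equation}\label{eq:pro}
\Map(Z,c)\simeq\colim_t\Map(z_t,c)\qquad(c\in\E).
\end{equation}
If $Z$ lies over $b\in\E$, the $z_t$ can be taken over $b$; see \cite[\S5.3]{HTT}. Let
\[
e:\E\to\Ps(\Pro(\E)),\qquad e(c)(Z)=Z(c),
\]
be the restriction of the Yoneda embedding. It is fully faithful and left exact.

\begin{definition}
A map in $\Ps(\Pro(\E))$ is \emph{$i$-representable} if its pullback to any representable presheaf is also a pullback of $e(d)$ for some $d\in\D_i$.
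\end{definition}

Such maps are stable under pullback. Since $e(b)$ is representable, the $i$-representable maps into $e(b)$ are exactly the images of the $\D_i$-maps into $b$.

\begin{lemma}\label{lem:rep}
The functor $e$ preserves dependent products. The $i$-representable maps are closed under composition, relative diagonals, and dependent products along one another.
\end{lemma}

\begin{proof}
Let $c\to a\to b$ be maps in $\E$, and let $Z=\lim z_t$ lie over $b$. Then $Z\times_ba=\lim(z_t\times_ba)$. By \eqref{eq:pro},
\begin{align*}
\Map_{/a}(Z\times_ba,c)&\simeq\colim_t\Map_{/a}(z_t\times_ba,c)\\
&\simeq\colim_t\Map_{/b}(z_t,\Pi_ac)\simeq\Map_{/b}(Z,\Pi_ac).
\end{align*}
This proves the first claim.

The second can be checked after pulling the base back to a representable $\y Z$. A composable pair of $i$-representable maps then has the form $Z''\to Z'\to Z$. Here $Z'=Z\times_ba$ for some $a\to b$ in $\D_i$, and $Z''$ is the pullback of a $\D_i$-map along some $Z'\to b'$ with $b'\in\E$. By \eqref{eq:pro}, the latter map factors through some $z_t\times_ba$. So the pair is the pullback of a composable pair of $\D_i$-maps over $z_t$. The three operations commute with pullback and with $e$, and $\D_i$ is closed under them.
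\end{proof}

A left exact functor $F:\E_n\to\E_m$ induces $Z\mapsto ZF$ from $\Pro(\E_m)$ to $\Pro(\E_n)$. Let $\overline F:\Ps(\Pro(\E_n))\to\Ps(\Pro(\E_m))$ be restriction along this functor. Then $\overline Fe\simeq eF$. The construction is covariant in both functors and natural transformations, so
\begin{equation}\label{eq:adj}
\overline{\E_g}\dashv\overline{\E_g^\dagger}.
\end{equation}

\begin{lemma}\label{lem:repmod}
The functors $\overline{\E_f}$ and $\overline{\E_g^\dagger}$ preserve $i$-representable maps.
\end{lemma}

\begin{proof}
Let $F$ be $\E_f$ or $\E_g^\dagger$, and let $A\to B$ be $i$-representable. A point $\y Z\to\overline FB$ is the same as a point $\y(ZF)\to B$, and it factors through $\overline F\y(ZF)$. Over $\y(ZF)$, our map is a pullback of some $e(d)$ with $d\in\D_i$. Since $\overline F$ preserves pullbacks, the restriction of $\overline FA$ to $\y Z$ is a pullback of $\overline Fe(d)\simeq e(Fd)$.
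\end{proof}

\subsection{Strictification}

We next present the $\infty$-categories $\Pro(\E_m)$ by simplicial categories on which both the 1-cells and the 2-cells act strictly. This is the only step that uses tameness. For a strict 2-functor $R:\LL\to\Cat$, we again write $f_!\dashv f^*$ for the adjunction between $\Ps(R_n)$ and $\Ps(R_m)$ induced by $R_f$.

\begin{lemma}\label{lem:resolve}
There are a strict 2-functor $R:\LL\to\Cat$ and an equivariant map $\rho:NR\to\E$ such that each $\rho_m$ is a localization. If $\LL$ is tame, then every presheaf on $R_m$ obtained from a representable one by operations $f_!$ and $g^*$ is discrete.
\end{lemma}

\begin{proof}
Consider families of simplicial sets with a strict action of $\LL$. The functor that remembers only the sets of simplices has a left adjoint. It sends a $d$-simplex at mode $n$ to $N(\LL(n,-)\times[d])$. Let $G$ be the resulting comonad, and form the resolution $G^{\bullet+1}\E\to\E$. Each term is a coproduct of such nerves. Since the nerve is fully faithful, the resolution is $NJ\bu$ for a simplicial object $J\bu$ of strict 2-functors $\LL\to\Cat$.

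The resolution splits on each set of simplices. It is therefore a colimit diagram of simplicial spaces, when simplicial sets are regarded as levelwise discrete. The passage from simplicial spaces to $\infty$-categories preserves colimits and takes each quasicategory to itself \cite{JT}. Hence $\E_m$ is the colimit of the $\infty$-categories $J_s(m)$.

Let $R_m\to\Delta$ be the Grothendieck fibration of $J\bu(m)$. An arrow $(s,x)\to(t,x')$ consists of $\alpha:[s]\to[t]$ and $x\to\alpha^*x'$. This is strictly 2-functorial in $m$. Define $\rho_m$ on a chain of arrows by transporting it to its first fiber and applying the augmentation. Then $\rho$ is equivariant, and $\rho_m$ is the functor induced by the colimit cocone. It is thus the localization at the cartesian arrows, by the dual of \cite[3.3.4.3]{HTT}.

For the last claim, restrict presheaves to the fiber over $[s]$. This commutes with $g^*$. It also commutes with $f_!$: in the comma category $(s,x)\downarrow R_f$, the objects lying over the identity of $[s]$ form a coreflective subcategory, by cartesian lifting. The representable presheaf on $(t,x')$ restricts to $\coprod_\alpha\y(\alpha^*x')$. Finally, $J_s$ is a coproduct of 2-functors $\LL(n,-)\times[d]$, and the operations preserve coproducts and act only on the first factor. So the claim follows from tameness.
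\end{proof}

We shall twice use the following device. Suppose that a strict 2-functor has values $\mathbb A_m$, and that all its functors have left adjoints. Let $\mathbb A_m^\circ$ be the opposite of the category of corepresentable functors $\mathbb A_m\to\Set$. Then $\mathbb A_m^\circ\simeq\mathbb A_m$. Precomposition makes $\mathbb A^\circ$ a strict 2-functor, with both variances reversed, whose functors correspond to the left adjoints.

\begin{proposition}\label{prop:strict}
Let $\LL$ be tame. There is a strict 2-functor $K$ from $\LL\coop$ to simplicial categories, such that $K_m$ presents $\Pro(\E_m)$ and $K_f$ presents $Z\mapsto Z\E_f$. Let $\PP_m$ be the category of simplicial presheaves on $K_m$, with $\LL$ acting by restriction. Then $e\rho_m$ is presented by a functor $\ev:R_m\to\PP_m$ that is strictly 2-natural in $m$.
\end{proposition}

\begin{proof}
Apply the device to the categories of set-valued presheaves on $R_m$, with the functors $f^*$. Let $R'_m$ be the full subcategory corresponding to the discrete presheaves of Lemma~\ref{lem:resolve}. On these, the ordinary left Kan extension agrees with $f_!$, since the former is $\pi_0$ of the latter. So $R'$ is a strict 2-functor on $\LL$, and each $R'_f$ has a right adjoint, given by $f^*$. Sending $r\in R_m$ to evaluation at $r$ gives a fully faithful, strictly 2-natural map $\iota:R\to R'$. Choose $\lambda$ larger than $R'$.

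For $Y:R_m\to\Sp$, let $\iota_!Y$ be its $\infty$-categorical left Kan extension to $R'_m$. We claim that the canonical map
\begin{equation}\label{eq:BC}
\iota_!(YR_f)\longrightarrow(\iota_!Y)R'_f
\end{equation}
is an equivalence. Both sides preserve colimits in $Y$, so we may take $Y=R_m(r,-)$. At a presheaf $F\in R'_n$, the map is then $(f_!F)(r)\to\pi_0(f_!F)(r)$. This is an equivalence because $f_!F$ is discrete.

Call a functor $X$ from $R'_m$ to $\lambda$-small simplicial sets \emph{admissible} if it is injectively fibrant and equivalent to $\iota_!(Z\rho_m)$ for a left exact $Z$. Let $K_m$ be the opposite of the simplicial category of admissible functors. The injective model structure presents the $\infty$-category of functors \cite[4.2.4.4]{HTT}, and all its objects are cofibrant. Both $\iota_!$ and precomposition with $\rho_m$ are fully faithful. So $K_m$ presents $\Pro(\E_m)$.

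Restriction along $R'_f$ has a left adjoint, namely restriction along the right adjoint of $R'_f$. This left adjoint preserves monomorphisms and objectwise weak equivalences. Hence $XR'_f$ is injectively fibrant whenever $X$ is. By \eqref{eq:BC}, if $X$ corresponds to $Z$, then $XR'_f$ is admissible and corresponds to $Z\E_f$. Thus restriction defines the required 2-functor $K$.

Finally, put $\ev(r)(X)=X(\iota r)$. This is strictly 2-natural because $\iota$ is, and it presents $e\rho_m$ because $X\iota\simeq Z\rho_m$.
\end{proof}

From now on $\LL$ is tame. Give $\PP_m$ the injective model structure, which presents $\Ps(\Pro(\E_m))$. Its cofibrations are the monomorphisms, and its weak equivalences are objectwise. By a \emph{Kan map} we mean an objectwise Kan fibration; every fibration is one. We use three standard facts, which follow from the right properness of simplicial sets.
\begin{itemize}
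\item Pullbacks of Kan maps are homotopy pullbacks.
\item A weak equivalence between Kan maps over $Z$ remains one after any change of base.
\item Pullback along a Kan map is left Quillen. So the dependent product of a fibration along a Kan map is a fibration, and presents the $\infty$-categorical dependent product.
\end{itemize}

The restriction functor $f\bu:\PP_n\to\PP_m$ presents $\overline{\E_f}$. It has both adjoints, and it preserves monomorphisms, weak equivalences and Kan maps. Its right adjoint $f^\dagger\bu$ is therefore right Quillen, with derived functor $\overline{\E_f^\dagger}$ by \eqref{eq:adj}. These adjoints extend $\PP$ to a strict 2-functor on $\M$, all of whose functors $\mu\bu$ have left adjoints.

\subsection{Universes}

Say that a map in $\PP_m$ is \emph{$\kappa$-small} if its fiber over each simplex has fewer than $\kappa$ elements. We use the following theorem of Shulman \cite[\S\S5,\,8]{ShUniv}. For every sufficiently large inaccessible $\kappa$, there is a $\kappa$-small univalent fibration $w_\kappa$ in $\PP_m$, with fibrant base $W_\kappa$, that satisfies \emph{realignment}: if $B\to Z$ is a $\kappa$-small fibration and $Z'\subseteq Z$, then any pullback square from $B|_{Z'}$ to $w_\kappa$ extends to one from $B$.

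Let $W_{\kappa,i}\subseteq W_\kappa$ consist, at each $X\in K_m$, of the components of those points $\y X\to W_\kappa$ that classify an $i$-representable map. An objectwise inclusion of components is a fibration, so $W_{\kappa,i}$ is fibrant. The restriction of $w_\kappa$ to it is univalent and $i$-representable, and satisfies realignment for $\kappa$-small $i$-representable fibrations.

Choose an inaccessible $\kappa_0$, larger than $K$, beyond which Shulman's theorem applies at every mode. Take it so large that every $\omega$-representable map into a representable presheaf, or into $1$, is equivalent to a $\kappa_0$-small fibration. For $\kappa\ge\kappa_0$, univalence then shows that
\begin{equation}\label{eq:classifies}
W_{\kappa,i}(X)\ \simeq\ \text{the space of $i$-representable maps into }\y X .
\end{equation}
For finite $i$, the map $e(\tilde u_i\to u_i)$ is univalent by Lemma~\ref{lem:rep}, and it classifies the same maps. Hence $W_{\kappa,i}\simeq e(u_i)$.

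We now arrange these universes in a chain, using the same cardinals at all modes. Put $V_0=W_{\kappa_0,0}$. Given $V_i$ with its fibration, choose an inaccessible $\kappa_{i+1}>\kappa_i$ larger than $V_i$. Classify the fibration by a map to $W_{\kappa_{i+1},i+1}$, and factor this map as a monomorphism $V_i\to V_{i+1}$ followed by a trivial fibration. Finally choose an inaccessible $\kappa_\omega$ above all the $\kappa_i$. Realignment gives compatible classifying maps $V_i\to W_{\kappa_\omega,\omega}$. Factor the induced map from $\bigcup_iV_i$ in the same way, to obtain $V=V_\omega$.

The result is a fibration $q:\VV\to V$ with restrictions $q_i:\VV_i\to V_i$. Each $V_i$ is fibrant, and each $q_i$ is univalent, $\kappa_i$-small and $i$-representable. It satisfies realignment for $\kappa_i$-small $i$-representable fibrations, since monomorphisms lift against $V_i\to W_{\kappa_i,i}$.

Let $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_\omega=Z$ be a chain of subobjects. Call a Kan map $A\to Z$ \emph{graded} if its restriction to each $Z_i$ is $\kappa_i$-small and $i$-representable.

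\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item A graded fibration is a pullback of $q$ along a map $Z\to V$ that takes each $Z_i$ into $V_i$.
\item A graded Kan map factors as a trivial cofibration followed by a graded fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply realignment successively along $Z_i\subseteq Z_{i+1}$, and then along $\bigcup_{i<\omega}Z_i\subseteq Z$.

For (2), take any factorization $A\to B'\to Z$ into a weak equivalence and a fibration. Each $B'|_{Z_i}$ is $i$-representable, but may be too large. Choose $\kappa\ge\kappa_\omega$ such that $B'\to Z$ is $\kappa$-small. Classifying it and $q$ gives maps of chains
\[
Z_i\longrightarrow W_{\kappa,i}\longleftarrow V_i .
\]
The right-hand maps are weak equivalences between fibrant objects, by \eqref{eq:classifies}. The chain $(Z_i)$ is cofibrant in the projective model structure on $(\omega+1)$-indexed diagrams, since its latching maps are monomorphisms. So the left-hand map lifts, up to homotopy, to a map of chains $Z_i\to V_i$. Let $B''\to Z$ be the pullback of $q$ along this lift. It is a graded fibration, and it is fiberwise homotopy equivalent to $B'$. We obtain a weak equivalence $A\to B''$ over $Z$.

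It remains to make this map monic. Let $A\to A^+$ be the embedding into the partial map classifier of $A$ in the topos $\PP_m/Z$. The object $A^+$ is injective, so $A^+\to Z$ is a trivial fibration. It is $\kappa_i$-small over $Z_i$, since an element over a simplex of $Z$ is a sieve on that simplex together with a section of $A$ over the sieve. Thus $A\to B''\times_ZA^+\to Z$ is the required factorization.
\end{proof}

\subsection{The type formers}

Let $\vartheta$ be an inaccessible larger than all the data chosen so far. Restrict each $\PP_m$ to its $\vartheta$-small objects, and take the contexts to be $\C_m=\PP_m^\circ$. This is a context structure. An object $E\in\PP_m$ represents the presheaf $\widehat E(\Gamma)=\Gamma(E)$ on $\C_m$, and $\mu\bu\widehat E=\widehat{\mu\bu E}$ holds strictly. Put $p_m=\widehat{q}$. Since $\PP_m$ has pullbacks, every $\mu\bu p_n$ is representable. Since $E\mapsto\widehat E$ preserves limits and dependent products, the rest of Definition~\ref{def:model} can be supplied in $\PP_m$.

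The elimination rules come from the generic-case argument of \cite{Awodey}.

\begin{lemma}\label{lem:lift}
A trivial cofibration $j$ between Kan maps over $Z$ has a left-lifting structure against $q$.
\end{lemma}

\begin{proof}
By local cartesian closure, there is an object $G\to Z$ that classifies the squares from $X\times_Zj$ to $q$. The map $G\times_Zj$ is again a trivial cofibration, so the generic square has a filler. Restricting it along maps $X\to G$ gives fillers that are natural in $X$.
\end{proof}

\begin{proposition}\label{prop:model}
The maps $p_m$ carry a model of intensional MATT with function extensionality. If a hierarchy is given, the $V_i$ are cumulative univalent universes, strictly closed under all the type formers.
\end{proposition}

\begin{proof}
First observe that $g^\dagger\bu q$ is a graded fibration for the chain $g^\dagger\bu V_i$. It is a fibration because $g^\dagger\bu$ is right Quillen. Its restrictions are the maps $g^\dagger\bu q_i$. These compute the derived functor, since $V_i$ is fibrant, so they are $i$-representable by Lemma~\ref{lem:repmod}. Their fibers are limits of fewer than $\kappa_0$ fibers of $q_i$, so they are $\kappa_i$-small. Applying $f\bu$, we see that $\mu\bu q$ is a graded Kan map for every tangible $\mu$.

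For each type former we now give a graded fibration over the object that classifies its premises. Lemma~\ref{lem:graded}(1) then supplies the formation map, and shows that it preserves each $V_i$.

\emph{Negative modalities.} Take $g^\dagger\bu q$ itself.

\emph{Products, sums and unit.} Put $Z_i=P_{\mu\bu q_i}(V_i)$. Over $Z$ lies the generic pair $B\to A\to Z$, in which $A\to Z$ is a pullback of $\mu\bu q$ and $B\to A$ is a pullback of $q$. The map $P_{\mu\bu q}(q)$ is the dependent product $\Pi_AB\to Z$. It is a fibration, since $A\to Z$ is a Kan map. It is graded by Lemma~\ref{lem:rep} and the inaccessibility of the $\kappa_i$. For sums, take $\mu=1$ and the composite $B\to Z$. For the unit type, take $1\to1$.

\emph{Identity types.} Put $Z_i=\VV_i\times_{V_i}\VV_i$, and take the fiberwise simplicial path object of $q$. It presents the relative diagonal, so it is graded by Lemma~\ref{lem:rep}. The inclusion of constant paths is a trivial cofibration between fibrations over $V$. Lemma~\ref{lem:lift} gives the eliminator.

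\emph{Positive modalities.} Put $Z_i=\mu\bu V_i$. Factor $\mu\bu q$ by Lemma~\ref{lem:graded}(2) as
\[
\mu\bu\VV\xrightarrow{\ \mathsf{mod}\ }B\longrightarrow\mu\bu V,
\]
and take the second map. For $f$ in $\LL$, the map $f\bu(\mathsf{mod})$ is a trivial cofibration between Kan maps over $f\bu\mu\bu V$. Lemma~\ref{lem:lift} gives the eliminator.

\emph{Universes.} For finite $i$, the fibration $V_i\to1$ is $\kappa_{i+1}$-small. It is $(i+1)$-representable because $V_i\simeq e(u_i)$. So it is classified by a point of $V_{i+1}$, and the terms of this closed type correspond to the types in $V_i\subseteq V$.

Up to isomorphism, the sums, ordinary products and identity types are the usual ones of the model category $\PP_m$. So function extensionality, and the univalence axiom for the univalent fibrations $q_i$, hold as in \cite{ShUniv}. Their witnesses are chosen once, in the generic context.
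\end{proof}

\begin{proposition}\label{prop:interp}
This model is part of an interpretation in $\E$.
\end{proposition}

\begin{proof}
Let $\G_m\subseteq\widehat{\C}_m$ be the full subcategory of presheaves isomorphic to some $\widehat E$, where $E$ presents an object in the image of $e$. It inherits weak equivalences from $\PP_m$. We have strictly equivariant maps
\[
NT\hookrightarrow N\G\xleftarrow{\ \ev\ }NR\xrightarrow{\ \rho\ }\E .
\]

Consider a full subcategory of fibrant objects of $\PP_m$ that is closed under cotensors with finite simplicial sets. Its localization at the weak equivalences is the corresponding full subcategory of $\Ps(\Pro(\E_m))$, by the dual of \cite[1.3.4.7]{HA}. This applies to the fibrant objects of $\G_m$. Using functorial fibrant replacement, we conclude that the localization of $\G_m$ is $e(\E_m)$. It also applies to the closed types, which by the choice of $\kappa_0$ have the same localization. Between closed types, the weak equivalences are the homotopy equivalences.

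By Lemma~\ref{lem:resolve} and Proposition~\ref{prop:strict}, both $\rho$ and $\ev$ become equivalences after localization. The localizations can be formed equivariantly, by fibrant replacement of diagrams of marked simplicial sets \cite[\S A.3.3]{HTT}. The zigzag therefore defines $\gamma:T\to\E$, and we have just verified (I1).

Condition (I2) holds because $\mathsf{mod}$ remains a weak equivalence after change of base. For (I3), the object representing $[A]$ is fibrant, so $\epsilon$ presents the counit of \eqref{eq:adj}. That adjunction restricts along $e$ to $\E_g\dashv\E_g^\dagger$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For a small 2-category $\LL$, the following are equivalent.
\begin{enumerate}
\item $\LL$ is tame.
\item Intensional MATT over $\LL[\LL^\dagger]$ has an interpretation in every $\LL$-shaped diagram of $\infty$-toposes and geometric morphisms.
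\item It has an interpretation, with function extensionality, in every closed $\LL$-shaped diagram. Moreover, any hierarchy on the diagram can be realized by cumulative univalent universes that are strictly closed under all the type formers.
\end{enumerate}
These conditions fail for the finite, locally posetal 2-category $\LL_0$.
\end{theorem}

\begin{proof}
Propositions \ref{prop:model} and \ref{prop:interp} show that (1) implies (3). A diagram of $\infty$-toposes is closed, so (3) implies (2). Proposition~\ref{prop:necessary} shows that (2) implies (1). The last statement is Proposition~\ref{prop:counter}.
\end{proof}

\noindent By Proposition~\ref{prop:examples}, the shapes for which the conditions hold include:
\begin{enumerate}
\item all ordinary categories;
\item all 2-categories whose hom-categories are linear orders, such as the free idempotent monad and the free idempotent comonad;
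\item all 2-categories with left multi-liftings in the sense of \cite[\S1]{MATT}, since this says that each component of $k\downarrow(f\circ-)$ has an initial object;
\item all $(2,1)$-categories in which postcomposition is faithful, and no other $(2,1)$-categories.
\end{enumerate}
No finiteness is required in any of these cases. By contrast, the construction in \cite{MATT} needs the functors to preserve limits of the size of $\LL$.

\begin{remark}
A diagram of $\infty$-toposes has a hierarchy whenever there are enough small inaccessibles. Take the $\D_i$ to be the classes of relatively $\kappa$-compact maps, for an increasing sequence of sufficiently large inaccessibles $\kappa$; see \cite[6.1.6.8]{HTT} and \cite{GK,ShUniv}. An accessible left exact functor $F$ preserves these classes. Indeed, a map from a generator into $Fb$ factors through $Fb_0$ for some $\kappa$-compact $b_0$ over $b$, and $F$ preserves pullbacks and $\kappa$-compact objects.
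\end{remark}

\begin{remark}
Several ingredients of the third section are due to others. Natural models were adapted to modalities in \cite{MTT}. The strategy of enlarging the contexts so that locks exist is Shulman's \cite{MATT}, although he uses oplax limits where we use pro-objects. So is the treatment of positive modalities by factorization and of negative ones by right adjoints. Embedding an $\infty$-category into presheaves in order to use the universes of \cite{ShUniv} is the method of \cite{NU,Cherradi}, and more recently of \cite{Maruyama,Petrowitsch}. The use of realignment for cumulativity follows \cite{ShUniv,GSS}. The free adjunction of adjoints was studied in \cite{DPP}. What is added here is the obstruction, the notion of tameness, and the strictification of Proposition~\ref{prop:strict}, which shows that there is no other obstruction attached to the shape.
\end{remark}

\begin{remark}
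The theorem classifies shapes. When $\LL$ is not tame, particular diagrams may still admit an interpretation, and we have not characterized those. Nor have we treated inductive types. The counterexample suggests that a language for arbitrary diagrams of geometric morphisms should retain the spaces of Definition~\ref{def:tame} in its mode theory, rather than only their sets of components.
\end{remark}

\end{document}
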